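\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\sipco}[1]{sipco\left(#1\right)}

\title{Additive quasi-isometry to graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty and Vax\`es (2026) showed that an honest, nicely rooted, bounded $H$-partition of a graph $G$ yields an additive quasi-isometry from $G$ to a graph of treewidth at most $tw(H)$, provided that $G$ and all subdivisions of $H$ have bounded strong isometric path complexity. We prove that bounded treewidth alone is enough for additive distortion: if $G$ is $(M,A)$-quasi-isometric to a graph of treewidth at most $k$, then $G$ is $(1,C)$-quasi-isometric to a graph whose treewidth is bounded in terms of $k$, where $C$ depends only on $k,M,A$. The case $k=2$ is a conjecture of Nguyen, Scott, and Seymour.

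We also show that the treewidth must sometimes increase, for every $k\geq 289$. This disproves the conjecture of the same authors on classes closed under contraction and subdivision. Finally, we show that the theorem of Chakraborty and Vax\`es holds, with a smaller constant, without the hypothesis on $G$ and for partitions that need not be nicely rooted.
\end{abstract}

\section{Introduction}

All our graphs are finite, and those in the statements of this section are connected and unweighted.

When can the multiplicative error of a quasi-isometry (Definition~\ref{def:quasi}) be removed without making the host graph much more complicated? This question arises throughout coarse graph theory~\cite{GP}. For trees, the error can always be removed~\cite{CDNRV,Kerr,BS}. Nguyen, Scott, and Seymour proposed the following generalisation.

\begin{conjecture}[{\cite[1.2]{NSS2}}]\label{conj:class}
Let $\mathcal C$ be a class of connected graphs closed under contracting and subdividing edges. For all $M,A$ there is $C$ such that every graph with an $(M,A)$-quasi-isometry to a member of $\mathcal C$ has a $(1,C)$-quasi-isometry to a member of $\mathcal C$.
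\end{conjecture}

They proved the corresponding statement for hosts of bounded pathwidth. Additive quasi-isometries are also known for cacti~\cite{PS}, for graphs with no fat $K_{2,t}$-minor~\cite{CV}, and for graphs that exclude a disjoint union of triangles as a fat minor~\cite{ABBD}. Davies, Hatzel, and Hickingbotham~\cite{DHH} used graphs of large girth and chromatic number to show that changing the edge lengths of the given host does not always suffice, but this left Conjecture~\ref{conj:class} open. For hosts of treewidth two, even the following weaker statement was left open in~\cite{NSS2}.

\begin{conjecture}[{\cite[1.6]{NSS2}}]\label{conj:two}
For all $M,A$ there are $C,k$ such that every graph with an $(M,A)$-quasi-isometry to a graph of treewidth at most two has a $(1,C)$-quasi-isometry to a graph of treewidth at most $k$.
\end{conjecture}

We prove Conjecture~\ref{conj:two}, for hosts of any fixed treewidth, and we disprove Conjecture~\ref{conj:class}. We first describe the result that is our starting point.

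\paragraph*{Graph partitions and strong isometric path complexity}
Let $\langle H\rangle$ be the class of subdivisions of $H$. The remaining terms are recalled in Section~\ref{sec:prelim}, except for ``nicely rooted'', a condition on the shapes and heights of the parts that we shall not need.

\begin{theorem}[Chakraborty and Vax\`es~\cite{CV}]\label{thm:CV}
Let $k,R\geq1$. Suppose that $\sipco{G}\leq k$, that $\sipco{\langle H\rangle}\leq k$, and that $G$ has an honest, nicely rooted, $R$-bounded $H$-partition. Then $G$ has a $(1,33Rk^2)$-quasi-isometry to a graph of treewidth at most $tw(H)$.
\end{theorem}

Their proof preserves the distances from one root, and covers each shortest path by a few rooted ones. Such covers do not exist in general, even in graphs of treewidth two~\cite{CCFV}.

\paragraph*{Our results}
Our main theorem assumes nothing about the host except a bound on its treewidth.

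\begin{theorem}\label{thm:main}
There is a function $g(k)=2^{O(k^2\log k)}$ with the following property. For all $k,M,A$ there is $C$ such that every graph with an $(M,A)$-quasi-isometry to a graph of treewidth at most $k$ has a $(1,C)$-quasi-isometry to a graph of treewidth at most $g(k)$.
\end{theorem}

To keep the treewidth unchanged, the hypothesis on $H$ in Theorem~\ref{thm:CV} is enough by itself. Let $U_t$ be the graph formed by a path on $t$ vertices and a universal vertex. The next result contains Theorem~\ref{thm:CV}.

\begin{theorem}\label{thm:fan}
Let $k,R\geq1$, and suppose that $\sipco{\langle H\rangle}\leq k$ or that $H$ has no $U_{k+1}$-minor. If $G$ has an honest $R$-bounded $H$-partition, then $G$ has a $(1,24Rk^2)$-quasi-isometry to a graph $F$ obtained from $H$ by subdividing and contracting edges. In particular, $tw(F)\leq tw(H)$. If $G$ only has an $(M,A)$-quasi-isometry to $H$, the same holds with an additive constant depending on $k,M,A$.
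\end{theorem}

Without such a hypothesis, an increase in treewidth is unavoidable.

\begin{theorem}\label{thm:lower}
For all $k\geq289$ and all $C$, there is a graph that has a $(2,0)$-quasi-isometry to a graph of treewidth at most $k$, but has no $(1,C)$-quasi-isometry to any graph of treewidth at most $k$.
\end{theorem}

The connected graphs of treewidth at most $k$ are closed under contraction and subdivision, so Conjecture~\ref{conj:class} is false.

\paragraph*{Overview of the proofs}
For Theorem~\ref{thm:main} we use many roots, each responsible for one subtree of a tree decomposition. We cut the decomposition tree into \emph{cells} at a bounded number of levels, according to how many vertices are needed to route almost shortest paths across a cell. Inside a cell, every route can be assembled from a bounded number of routes in smaller cells and of paths in a few rooted forests (Lemma~\ref{lem:chain}). We add these forests to the host, with lengths given by differences of distances from their roots. They must be built from short edges, since a quasi-isometry has to be almost surjective. Shortest paths that leave a cell and later return make this delicate, and they are treated first (Lemma~\ref{lem:threads}).

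For Theorem~\ref{thm:lower} we construct two families of unique shortest paths that use every edge equally often. No choice of edge lengths distinguishes their average lengths, but shortcuts at the vertices can favour one family. Further edges force every host of treewidth $k$ to behave like a choice of edge lengths.

Several ideas come from earlier work. Differences of root distances serve as lengths in~\cite{CDNRV,CV}, and the lengths used for Theorem~\ref{thm:fan} are essentially those of~\cite{CV}. Long connecting edges are used to prevent shortcuts in~\cite{NSS2}. Our cells are modelled on Colcombet's deterministic version~\cite{Col} of Simon's factorisation forests~\cite{Simon}, which were applied to tree decompositions in~\cite{BP}; we use no theorem from these three papers. Making the length of a path depend on how it passes through each vertex is the mechanism of~\cite{DHH}.

\paragraph*{Two consequences}
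A graph with no $K$-fat $K_4$-minor is quasi-isometric to a graph of treewidth at most two, with constants depending only on $K$~\cite{AJKW}. A graph with a tree decomposition in which each bag is a union of at most $k$ sets of diameter at most $r$ is quasi-isometric to a graph of treewidth at most $k$, with constants depending only on $k,r$~\cite[1.2]{NSS1}. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}\label{cor}
Every graph with no $K$-fat $K_4$-minor has a $(1,C(K))$-quasi-isometry to a graph of treewidth at most $g(2)$. Every graph with a tree decomposition whose bags are unions of at most $k$ sets of diameter at most $r$ has a $(1,C(k,r))$-quasi-isometry to a graph of treewidth at most $g(k)$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

A \emph{weighted graph} $X$ has non-negative integer edge lengths, and $d_X$ is its shortest path distance. It is \emph{$\alpha$-short} if all its edges have length at most $\alpha$. Its \emph{realisation} is the unweighted graph obtained by replacing each edge of length $\ell\geq1$ with a path of $\ell$ edges, and contracting the edges of length $0$. This preserves distances and does not increase the treewidth. If $X$ is $\alpha$-short, every vertex of the realisation is within distance $\alpha$ of a vertex of $X$.

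We use three standard facts about a tree decomposition. The nodes whose bags meet a given connected set form a subtree. Pairwise intersecting subtrees have a common node. The intersection of two adjacent bags separates the vertices appearing on the two sides of the corresponding tree edge.

In a rooted tree, $s\leq t$ means that $s$ is an ancestor of $t$, possibly $t$ itself.

\begin{observation}\label{obs:labels}
Suppose that some terms of a finite sequence are labelled, using at most $n$ labels. Then the labelled terms are covered by at most $n$ disjoint intervals, each of which has the same label on its first and last term.
\end{observation}
\begin{proof}
Take the interval from the first labelled term to the last term with the same label. Repeat on the terms that follow it.
\end{proof}

\subsection{Quasi-isometry, graph partitions, and extensions}

\begin{definition}\label{def:quasi}
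A map $\phi\colon V(G)\to V(H)$ is an \emph{$(M,A)$-quasi-isometry}, where $M\geq1$ and $A\geq0$, if
\[M^{-1}d_G(u,v)-A\leq d_H(\phi(u),\phi(v))\leq Md_G(u,v)+A\]
for all $u,v$, and every vertex of $H$ is within distance $A$ of the image of $\phi$.
\end{definition}

An \emph{$H$-partition} of $G$ is a partition $(V_h:h\in V(H))$ of $V(G)$ in which the ends of each edge lie in parts with equal or adjacent indices. It is \emph{$R$-bounded} if each part has diameter at most $R$ in $G$. It is \emph{honest} if no part is empty and $G$ has an edge between $V_g$ and $V_h$ for each $gh\in E(H)$.

\begin{definition}
An \emph{extension} of $H$ is a weighted graph $X$ containing $H$ as a subgraph, together with a \emph{projection} $\pi\colon V(X)\to V(H)$, such that $\pi$ fixes $V(H)$, the fibres of $\pi$ form an $H$-partition of $X$, and each $v\notin V(H)$ is joined to $\pi(v)$ by an edge, called its \emph{spoke}. The \emph{load} of $X$ is the largest size of a fibre. For $U\subseteq V(H)$, the vertices of $\pi^{-1}(U)$ lie \emph{over} $U$, and $X[U]$ is the subgraph they induce.
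\end{definition}

\begin{lemma}\label{lem:extension}
Let $\phi$ be an $(M,A)$-quasi-isometry from $G$ to $H$, and let $\rho=\lceil M(M+2A)\rceil$. Then $H$ has a $\rho$-short extension $\Gamma$ with $|d_\Gamma(\phi(u),\phi(v))-d_G(u,v)|\leq2\rho$ for all $u,v\in V(G)$.
\end{lemma}
\begin{proof}
Put $\pi=\phi$ on $V(G)$. Replace each edge $uv$ with $\phi(u)\neq\phi(v)$ by a path that $\pi$ maps bijectively onto a shortest $(\phi(u),\phi(v))$-path of $H$. Give one edge of this path length $1$ and the others length $0$. The resulting weighted graph $G'$ has the same distances on $V(G)$ as $G$. Obtain $\Gamma$ by adding a disjoint copy of $H$ and all spokes, with length $\rho$ on each new edge.

Each $x\in V(G')$ is at distance $0$ from some $u\in V(G)$ with $d_H(\pi(x),\phi(u))\leq M+A$. So if $x,y\in V(G')$ and $\ell=d_H(\pi(x),\pi(y))$, then
$d_{G'}(x,y)\leq M(\ell+2M+3A)\leq\rho(\ell+2)$.
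Hence detours through $H$ give no shortcut, and $d_\Gamma=d_G$ on $V(G)$. The spokes now give the stated bound.
\end{proof}

\subsection{Strong isometric path complexity}

The \emph{strong isometric path complexity} $\sipco{G}$ is the least $k$ such that, for each vertex $r$, the vertex set of each shortest path of $G$ is covered by $k$ shortest paths starting at $r$. For a class of graphs one takes the supremum. We use only the following consequence.

\begin{lemma}[\cite{CV}]\label{lem:attach}
If $\sipco{\langle H\rangle}\leq k$, then for every path $Q$ of $H$, each component of $H-V(Q)$ has at most $k$ neighbours on $Q$.
\end{lemma}

The same conclusion holds when $H$ has no $U_{k+1}$-minor, as one sees by contracting the component.

\section{Proof of Theorem~\ref{thm:main}}

Until Section~\ref{sec:completion} we work in the following setting. Let $T$ be a rooted tree, and let $(B_t:t\in V(T))$ be a $T$-partition of a graph $H$ with $1\leq|B_t|\leq\kappa$. We call the sets $B_t$ \emph{bags}; note that they are disjoint. Put $D_t=\bigcup_{u\geq t}B_u$, and assume that every $H[D_t]$ is connected. Only the vertices of $D_t$ that lie in $B_t$ can have neighbours outside $D_t$.

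Let $\Gamma$ be a $\rho$-short extension of $H$, where $\rho$ is a positive integer. Assume that any two vertices in a common fibre are joined by an edge whose length is their distance in $\Gamma$. Write $d_t$ for the distance in $\Gamma[D_t]$.

Our aim is an extension of bounded load, with short edges, that approximates $d_\Gamma$ on $V(H)$. The constants hidden by $O(\cdot)$ depend only on $\kappa$. Every induction in which such a constant grows has a number of steps bounded in terms of $\kappa$.

\subsection{Distances within a bag}

For each node $s$ and each unordered pair $x,y\in B_s$, allowing $x=y$, fix a shortest $(x,y)$-path of $\Gamma[D_s]$ with as few edges as possible. We call it a \emph{thread born at $s$}. By our assumption on fibres, a thread has at most two vertices in each fibre, and these are consecutive. Order the threads linearly, so that those born at $s$ precede those born at $t$ whenever $s<t$.

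For a thread born at $s$ and a node $t\geq s$, a \emph{$t$-arc} is a maximal subpath of the thread lying over $D_t$. Its ends project to some $x,y\in B_t$, and its \emph{type} is $(t,\{x,y\})$. Different arcs of one thread have different types. Two arcs of one thread are either nested, or disjoint and not consecutive on the thread.

We process the threads in order. An arc is \emph{redundant} if an earlier thread has a live arc of the same type. A vertex of a thread is \emph{kept} if it lies in no redundant arc of that thread. An arc is \emph{live} if it contains a kept vertex of its thread.

An arc that contains an end of another arc of the same thread contains all of it. So both ends of a live arc are kept. For $x,y\in B_t$ there is exactly one live arc of type $(t,\{x,y\})$. Indeed, there is at most one because live arcs are not redundant, and the $(x,y)$-thread born at $t$ is itself a $t$-arc, which is either redundant or live. In particular, there are at most $\kappa^2$ live $t$-arcs.

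For a live arc $E$, let $K(E)$ be the projection of its set of kept vertices. Let $W_t$ be the union of the sets $K(E)$ over all live $t$-arcs. Then
\begin{equation}\label{eq:W}
B_t\subseteq W_t\subseteq D_t,\qquad\text{and}\qquad W_s\cap D_t\subseteq W_t\quad\text{for }s\leq t.
\end{equation}
Let $F_*$ be the subgraph of $\Gamma$ induced by $V(H)$ and the kept vertices of all threads. A kept vertex over $B_t$ lies on a live $t$-arc, so $F_*$ is an extension of load at most $2\kappa^2+1$.

\begin{lemma}\label{lem:threads}
If $E$ is a live $t$-arc and $x,y\in K(E)$, then $d_{F_*[W_t]}(x,y)\leq d_t(x,y)+O(\rho)$. In particular, this inequality holds for all $x,y\in B_t$.
\end{lemma}
\begin{proof}
We use induction on the number of live $t$-arcs on threads earlier than that of $E$. This number is less than $\kappa^2$. Let $Q$ be a subpath of $E$ joining kept vertices over $x$ and $y$. It is a shortest path of $\Gamma[D_t]$, so its length is at most $d_t(x,y)+2\rho$.

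Call a maximal subpath of $Q$ with no kept vertex a \emph{gap}. Each gap is a redundant $u$-arc for some $u>t$. The live arc of the same type lies on an earlier thread. That thread is born at an ancestor of $u$, and hence, by the ordering, at an ancestor of $t$. So it has a live $t$-arc $E'$ such that both ends of the gap lie over $K(E')$. Label the gap with $E'$.

By Observation~\ref{obs:labels}, the gaps are covered by at most $\kappa^2$ disjoint subpaths of $Q$, each with both ends over one such set $K(E')$. By induction, we can replace each of them with a path of $F_*[W_t]$ between the projections of its ends, increasing the length by $O(\rho)$. The rest of $Q$ already lies in $F_*[W_t]$. We join the pieces to each other and to $x,y$ using $O(1)$ spokes and edges of $H$.
\end{proof}

\subsection{Hubs and cells}

For $x\in B_s$ and $y\in D_s$, write $x\preceq y$ and put $c(x,y)=d_s(x,y)$. If $x\preceq y\preceq z$, then $c(x,z)\leq c(x,y)+c(y,z)$. A \emph{chain} is a sequence $x_0\preceq\dots\preceq x_p$, and its \emph{excess} is
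\[\ex(x_0,\dots,x_p)=\sum_{i=1}^pc(x_{i-1},x_i)-c(x_0,x_p)\geq0.\]
By the triangle inequality, passing to a subsequence does not increase the excess. If two consecutive terms $x,y$ are replaced with a chain from $x$ to $y$, the two excesses add. We use these facts without further comment.

\begin{observation}\label{obs:cross}
Let $x\in B_s$ and $y\in B_u$, where $s\leq u$. There are vertices $x_t\in B_t$, for $s\leq t\leq u$, such that inserting any $p$ of them in order between $x$ and $y$ gives a chain of excess at most $2\rho p$.
\end{observation}
\begin{proof}
Take a shortest $(x,y)$-path of $\Gamma[D_s]$. Let $x_t$ be the projection of the first vertex of its longest final segment over $D_t$. Each visit to an $x_t$ costs at most two traversals of a spoke.
\end{proof}

Let $s<t$. A set $Z\subseteq\bigcup_{s\leq u\leq t}B_u$ is an \emph{$\varepsilon$-hub set for $[s,t]$} if for all $a\in B_s$ and $b\in B_t$ some $z\in Z$ has $\ex(a,z,b)\leq\varepsilon$. Let $\Theta(s,t)$ be the set of threads that are born at an ancestor of $s$ and have a live $t$-arc. Put
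\[m=\kappa^2+\kappa,\qquad\varepsilon_m=0,\qquad\varepsilon_{j-1}=20(\varepsilon_j+4\rho)\quad(1\leq j\leq m).\]
We call $[s,t]$ \emph{$j$-thin} if it has an $\varepsilon_j$-hub set $Z$ with $|Z|+|\Theta(s,t)|\leq j$. No interval is $0$-thin. Every interval is $m$-thin, as $Z=B_t$ shows.

Let $C_0$ consist of the root of $T$. Given $C_{j-1}$, construct $C_j$ by scanning $T$ from the root. A node $t$ is put in $C_j$ if $t\in C_{j-1}$, or if $[s,t]$ is $j$-thin, where $s$ is the nearest proper ancestor of $t$ in $C_j$. Thus $C_0\subseteq\dots\subseteq C_m=V(T)$.

The \emph{$j$-cell with root $s\in C_j$} is the set of nodes $t\geq s$ such that no member of $C_j$ lies strictly between $s$ and $t$. The only $0$-cell is $V(T)$, and an $m$-cell consists of a node and its children. For a cell $S$, put $B(S)=\bigcup_{t\in S}B_t$ and $W(S)=\bigcup_{t\in S}W_t$.

\subsection{Structure of a cell}\label{sec:cell}

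Fix $j\geq1$ and a $(j-1)$-cell $S$ with root $s$, and put $\delta=\varepsilon_j+4\rho$. The \emph{stops} of $S$ are $s$ and the nodes of $S$ in $C_j\setminus C_{j-1}$. For a stop $t$, let $S_t$ be the $j$-cell with root $t$. The union of these $j$-cells is $S$.

For a stop $t\neq s$, let $t^-$ be the preceding stop on the path from $s$. By construction, $[t^-,t]$ is $j$-thin and $[s,t]$ is not $(j-1)$-thin. Fix a hub set $Z_t$ witnessing the former. Observation~\ref{obs:cross}, applied at $t^-$ and $t$, gives the following.
\begin{equation}\label{eq:insert}
\text{If $x\in B_u$ with $u\leq t^-$, and $y\in D_t$, then $\ex(x,z,y)\leq\delta$ for some $z\in Z_t$.}
\end{equation}

\begin{lemma}\label{lem:minimal}
Let $s<t\leq t'$ be stops. Then $\Theta(t^-,t)=\Theta(s,t')$, and no proper subset of $Z_t$ is a $20\delta$-hub set for $[s,t']$.
\end{lemma}
\begin{proof}
We have $\Theta(s,t')\subseteq\Theta(t^-,t)$, and $Z_t$ is a $\delta$-hub set for $[s,t']$ by~\eqref{eq:insert}. Since $20\delta=\varepsilon_{j-1}$, the failure of either assertion would make $[s,t']$ $(j-1)$-thin.
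\end{proof}

For $a\in B_s$ and $a\preceq x\preceq y$, define the \emph{slack} $\slk_a(x,y)=\ex(a,x,y)$. Every chain in $D_s$ satisfies
\begin{equation}\label{eq:slack}
\ex(x_0,\dots,x_p)+\slk_a(x_0,x_p)=\sum_{i=1}^p\slk_a(x_{i-1},x_i).
\end{equation}

For each $a\in B_s$ we define a rooted forest $L_a$ on the union of the bags of the stops. For a stop $t\neq s$ and $q\in B_t$, use Observation~\ref{obs:cross} to choose a parent $p_a(q)\in B_{t^-}$ with $\slk_a(p_a(q),q)\leq2\rho$. Then scan the forest from its roots, and delete the edge from $q$ to its parent if $\slk_a(q',q)>3\delta$ for some ancestor $q'$ of $q$ in the current forest. The resulting forest $L_a$ satisfies
\begin{equation}\label{eq:forest}
\slk_a(q',q)\leq3\delta\quad\text{whenever $q'$ is an ancestor of $q$ in $L_a$.}
\end{equation}

The next lemma takes the place of bounded strong isometric path complexity.

\begin{lemma}\label{lem:chain}
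Let $x,y\in B(S)$ with $x\preceq y$. There is a chain from $x$ to $y$, with $O(1)$ terms and excess $O(\rho)$, in which any two consecutive terms either lie in a common set $B(S_t)$, or are an ancestor and a descendant in some $L_a$.
\end{lemma}
\begin{proof}
Call such a chain \emph{good}. Let $x\in B_u$ and $y\in B_v$, and let $s=t_0<\dots<t_n$ be the stops that are ancestors of $v$. If $t_n\leq u$, then $x,y\in B(S_{t_n})$ and we are done. So assume that $u<t_n$, and write $Z_l=Z_{t_l}$ for $1\leq l\leq n$.

For a pair $\sigma=(a,b)\in B_s\times B_{t_n}$, say that $z$ is \emph{$\lambda$-close} to $\sigma$ if $\ex(a,z,b)\leq\lambda\delta$. By~\eqref{eq:insert}, every $Z_l$ has a vertex that is $1$-close to $\sigma$. Say that $\sigma$ is \emph{private at $l$} if only one vertex of $Z_l$ is $20$-close to it, and \emph{ambiguous at $l$} if at least two vertices of $Z_l$ are $3$-close to it. By Lemma~\ref{lem:minimal}, each $z\in Z_l$ is $1$-close to some pair that is private at $l$. We call this a \emph{private pair of $z$}. A \emph{run} of $\sigma$ is a maximal interval of indices at which $\sigma$ is not ambiguous.

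\begin{claim}\label{clm:runs}
At most $2\kappa^2+1$ runs of $\sigma$ contain an index at which $\sigma$ is private.
\end{claim}
\begin{proof}
Suppose otherwise. Then $\sigma=(a,b)$ is ambiguous at $2\kappa^2+1$ indices, any two of which are separated by an index at which it is private. At each of these ambiguous indices choose a hub that is $3$-close to $\sigma$, and a private pair of that hub. Some pair $\sigma'=(a',b')$ is chosen at three indices $l_1<l_2<l_3$. Let $y_1,y_3$ be the hubs chosen at $l_1,l_3$, and let $y_2$ be any vertex of $Z_{l_2}$ that is $3$-close to $\sigma$.

Take $l,l'$ with $l_1<l<l_2<l'<l_3$ at which $\sigma$ is private. Let $z\in Z_l$ and $z'\in Z_{l'}$ be the hubs that are $1$-close to $\sigma$. By~\eqref{eq:insert}, we can insert a vertex of $Z_l$ into $(a,y_1,b)$ and get a chain of excess at most $4\delta$. The inserted vertex must be $z$, so $\slk_a(y_1,z)\leq4\delta$. In the same way, $\slk_a(z,y_2)$, $\slk_a(y_2,z')$ and $\slk_a(z',y_3)$ are at most $4\delta$. Now~\eqref{eq:slack} gives $\ex(y_1,y_2,y_3)\leq16\delta$.

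Since $\sigma'$ is private at $l_3$, inserting a vertex of $Z_{l_3}$ into $(a',y_1,b')$ shows that $\ex(a',y_1,y_3,b')\leq2\delta$. Hence $y_2$ is $18$-close to $\sigma'$. There were at least two choices for $y_2$, but $\sigma'$ is private at $l_2$. This is a contradiction.
\end{proof}

\begin{claim}\label{clm:follow}
Let $i<i'$ lie in one run of $\sigma=(a,b)$. For $i\leq l\leq i'$, let $z_l$ be the unique vertex of $Z_l$ that is $3$-close to $\sigma$. Then there is a good chain from $z_i$ to $z_{i'}$.
\end{claim}
\begin{proof}
Closeness refers to $\sigma$ throughout. Each $z_l$ is in fact $1$-close. For $l<l'$ in $[i,i']$, \eqref{eq:insert} gives $z\in Z_l$ with $\slk_a(z,z_{l'})\leq\delta$. This vertex is $2$-close, so it is $z_l$. Thus $\slk_a(z_l,z_{l'})\leq\delta$.

By Observation~\ref{obs:cross}, there is a $1$-close vertex $q_{i'}\in B_{t_{i'}}$. Put $q_{l-1}=p_a(q_l)$ for $l=i',\dots,i$. We show by downward induction on $l$ that $q_l$ is $2$-close and
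\begin{equation}\label{eq:follow}
\ex(a,q_{l-1},z_l,q_l)\leq\delta.
\end{equation}
Suppose that $q_l$ is $2$-close. Since $Z_l$ is an $\varepsilon_j$-hub set, some $z\in Z_l$ satisfies $\ex(a,q_{l-1},z,q_l)\leq2\rho+\varepsilon_j\leq\delta$. Then $z$ is $3$-close, so $z=z_l$. As $z_l$ is $1$-close and $\slk_a(q_{l-1},z_l)\leq\delta$, the vertex $q_{l-1}$ is $2$-close. This completes the induction.

For $i\leq l<l'\leq i'$, equations~\eqref{eq:slack} and~\eqref{eq:follow} give
\[\slk_a(q_l,q_{l'})\leq\slk_a(q_l,z_{l+1})+\slk_a(z_{l+1},z_{l'})+\slk_a(z_{l'},q_{l'})\leq3\delta.\]
So at most one edge of the path $q_i\dots q_{i'-1}$ is deleted in the construction of $L_a$: after one deletion, all current ancestors of the later vertices lie on this path. Take the chain formed by $z_i$, $q_i$, the ends of the deleted edge if there is one, $q_{i'-1}$ and $z_{i'}$. Its consecutive terms have slack at most $3\delta$, so it is good by~\eqref{eq:slack}.
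\end{proof}

We now finish the proof of the lemma. Let $l_0$ be the least index with $t_{l_0}\geq u$. For $l_0\leq l\leq n$, let $x_l\in B_{t_l}$ be the vertex given by Observation~\ref{obs:cross} for $x,y$. For $l_0<l\leq n$, choose $y_l\in Z_l$ with $\ex(x_{l-1},y_l,x_l)\leq\varepsilon_j$. Label $l$ with a private pair of $y_l$ and the run of that pair containing $l$. By Claim~\ref{clm:runs}, at most $\kappa^2(2\kappa^2+1)$ labels occur.

By Observation~\ref{obs:labels}, the set $\{l_0+1,\dots,n\}$ splits into $O(1)$ intervals $[i,i']$ whose ends have equal labels. Form a chain from $x,x_{l_0}$, then $y_i,y_{i'},x_{i'}$ for each interval in turn, and finally $y$. Up to repeated terms, it is a subsequence of a chain obtained by inserting $O(1)$ of the $x_l$ between $x$ and $y$, and then $O(1)$ of the $y_l$, each between $x_{l-1}$ and $x_l$. So its excess is $O(\rho)$. Any two consecutive terms lie in a common set $B(S_t)$, except possibly for the pairs $y_i,y_{i'}$ with $i<i'$. Between these we insert the chains of Claim~\ref{clm:follow}.
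\end{proof}

\subsection{Construction of the host}

An extension $X$ of $H$ is \emph{safe} if $d_{X[D_t]}(x,y)\geq d_t(x,y)$ for every node $t$ and all $x,y\in D_t$.

\begin{lemma}\label{lem:host}
For $0\leq j\leq m$, there are an integer $\alpha_j=O(\rho)$ and a safe $\alpha_j$-short extension $F_j\supseteq F_*$ of load at most $(2\kappa^2+1)^{m-j+1}$ such that
\begin{equation}\label{eq:upper}
d_{F_j[W(S)]}(x,y)\leq c(x,y)+\alpha_j
\end{equation}
for every $j$-cell $S$ and all $x,y\in B(S)$ with $x\preceq y$.
\end{lemma}
\begin{proof}
We use downward induction on $j$. Take $F_m=F_*$, which is safe because it is a subgraph of $\Gamma$. If $x,y$ lie in one bag, \eqref{eq:upper} follows from Lemma~\ref{lem:threads}. Otherwise $x\in B_s$ and $y\in B_t$ for a child $t$ of $s$. On a shortest $(x,y)$-path of $\Gamma[D_s]$, the last edge entering $\Gamma[D_t]$ projects to an edge $x'y'$ of $H$ with $x'\in B_s$ and $y'\in B_t$. We have $d_s(x,x')+d_t(y',y)\leq c(x,y)+2\rho$, and we apply Lemma~\ref{lem:threads} twice.

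Now suppose that $F_j$ is given, with $j\geq1$. We obtain $F_{j-1}$ by adding one forest for each $(j-1)$-cell $S$, with root $s$, and each $a\in B_s$. We use the notation of Section~\ref{sec:cell}.

\medskip\noindent\textbf{The forest.}
For each stop $t$ and each $p\in B_t$, let $Y_p$ be a new copy of a shortest path tree, rooted at $p$, of the component of $F_j[W(S_t)]$ containing $p$. Copies inherit their projections. For $v\in V(Y_p)$, let $\psi(v)$ be $c(a,p)$ plus the distance in $Y_p$ from the root to $v$.

If $q$ is a child of $p$ in $L_a$, then $Y_p$ contains a copy $\hat q$ of $q$, by~\eqref{eq:upper}. Safety, \eqref{eq:upper} and $\slk_a(p,q)\leq2\rho$ give
\begin{equation}\label{eq:link}
c(a,q)\leq\psi(\hat q)\leq c(a,q)+2\rho+\alpha_j.
\end{equation}
Make the root of $Y_q$ a child of $\hat q$. Doing this for every edge of $L_a$ produces a rooted forest $Y$.

Put $\lambda=3\alpha_j+2\rho+3\delta$. Let $u$ be an ancestor of $v$ in $Y$, and let $t$ be any node of $T$ such that the $(u,v)$-path of $Y$ lies over $D_t$. We claim that
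\begin{equation}\label{eq:feasible}
d_t(\pi(u),\pi(v))\leq\psi(v)-\psi(u)+\lambda.
\end{equation}
If $u,v$ lie in one tree $Y_p$, this follows from the safety of $F_j$ after adding two spokes. Otherwise, let the path leave its first tree at $\hat q$, and let $Y_{q'}$ be its last tree. Then $q\in D_t$, and $q$ is an ancestor of $q'$ in $L_a$. By safety and~\eqref{eq:forest},
\begin{align*}
d_t(\pi(u),q)&\leq\psi(\hat q)-\psi(u)+\alpha_j,\\
d_t(q,q')\leq c(q,q')&\leq c(a,q')-c(a,q)+3\delta,\\
d_t(q',\pi(v))&\leq\psi(v)-c(a,q')+\alpha_j.
\end{align*}
Adding these inequalities and using~\eqref{eq:link} proves~\eqref{eq:feasible}.

Let $\bar\psi(v)$ be the maximum of $\psi$ over the ancestors of $v$ in $Y$. Taking $t$ to be the root of $T$ in~\eqref{eq:feasible} shows that $\psi\leq\bar\psi\leq\psi+\lambda$. Give the edge from each vertex $u$ to a child $v$ the new length $\bar\psi(v)-\bar\psi(u)$. This is non-negative and at most $\max\{0,\psi(v)-\psi(u)\}$. It is therefore at most $\alpha_j$, using~\eqref{eq:link} for the edges between different trees. With these lengths, the path in~\eqref{eq:feasible} satisfies
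\begin{equation}\label{eq:length}
d_t(\pi(u),\pi(v))-2\lambda\leq d_Y(u,v)\leq\psi(v)-\psi(u)+\lambda.
\end{equation}
Finally, delete the vertices of $Y$ over $W_s$, and attach every remaining vertex to $H$ by a spoke of length $2\lambda$. Doing this for all $S$ and $a$ gives an $O(\rho)$-short extension $F_{j-1}\supseteq F_j$.

\medskip\noindent\textbf{Safety.}
Split a path of $F_{j-1}[D_t]$ with ends in $V(H)$ at its vertices in $V(H)$. Each piece either lies in $F_j$, or consists of two new spokes and a path in one forest $Y$. A path in $Y$ is the union of two edge-disjoint ancestor--descendant paths. By~\eqref{eq:length}, it is shorter than the $d_t$-distance between the projections of its ends by at most $4\lambda$. The two spokes make up this difference, so $F_{j-1}$ is safe.

\medskip\noindent\textbf{Load.}
Fix $h\in V(H)$, say $h\in B_v$. Every node $u$ with $h\in W_u$ is an ancestor of $v$. Let $u_0$ be the one nearest to the root of $T$. By this choice, some thread $P$ born at $u_0$ has a kept vertex over $h$.

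Suppose that a tree $Y_p$ contributes a vertex over $h$ to $F_{j-1}$, where $p\in B_t$ and $t$ is a stop of the cell with root $s$. Then $h\in W_u\setminus W_s$ for some $u\in S_t$. Hence $t\leq u\leq v$, and $s<u_0\leq u$ by~\eqref{eq:W}. So $s$ is the nearest proper ancestor of $u_0$ in $C_{j-1}$.

If $t<u_0$, then $t$ is the nearest proper ancestor of $u_0$ in $C_j$. If $t\geq u_0$, then $t^-<u_0$. Indeed, otherwise $P\in\Theta(t^-,t)=\Theta(s,t)$ by Lemma~\ref{lem:minimal}, contrary to $s<u_0$. In this case $t$ is the first member of $C_j$ on the path from $u_0$ to $v$. Thus $h$ determines $s$, and leaves at most two choices for $t$ and, for each, at most $\kappa^2$ choices for $(a,p)$. The load is therefore multiplied by at most $2\kappa^2+1$.

\medskip\noindent\textbf{Upper bound on distances.}
By Lemma~\ref{lem:chain} and the induction hypothesis, it suffices to prove that $d_{F_{j-1}[W(S)]}(q,q')\leq c(q,q')+O(\rho)$ when $q$ is an ancestor of $q'$ in $L_a$. Let $Q$ be the path of $Y$, before the deletion, from the root of $Y_q$ to the root of $Y_{q'}$. It lies over $W(S)\subseteq D_s$. By~\eqref{eq:length}, its length is at most
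$c(a,q')-c(a,q)+\lambda\leq c(q,q')+\lambda$.

Label each deleted vertex $v$ of $Q$ with a live $s$-arc $E$ such that $\pi(v)\in K(E)$. By Observation~\ref{obs:labels}, the deleted vertices are covered by at most $\kappa^2$ disjoint subpaths, each with both ends over one set $K(E)$. Replace each of these with a shortest path of $F_*[W_s]$ between the projections of its ends. By Lemma~\ref{lem:threads} and the lower bound in~\eqref{eq:length}, each replacement adds $O(\rho)$ to the length. Joining the pieces to each other and to $q,q'$ takes $O(1)$ spokes and edges of $H$, all over $W(S)$. This gives~\eqref{eq:upper} for a suitable $\alpha_{j-1}=O(\rho)$.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

In the above setting, let $x,y\in V(H)$ and take a shortest $(x,y)$-path of $\Gamma$. Let $s$ be the node nearest to the root such that this path has a vertex over some $z\in B_s$. The path lies over $D_s$, so $c(z,x)+c(z,y)\leq d_\Gamma(x,y)+2\rho$. Lemma~\ref{lem:host} with $j=0$ gives
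\begin{equation}\label{eq:final}
d_\Gamma(x,y)\leq d_{F_0}(x,y)\leq d_\Gamma(x,y)+O(\rho).
\end{equation}
The sets of vertices over two adjacent bags give a tree decomposition of $F_0$. So the treewidth of $F_0$ is at most $2\kappa(2\kappa^2+1)^{\kappa^2+\kappa+1}$. Let $g(k)$ be this number for $\kappa=k+1$.

It remains to reach this setting. Let $\phi$ be an $(M,A)$-quasi-isometry from $G$ to a graph $H_0$ of treewidth at most $k$. Let $\Gamma_0$ be the $\rho_0$-short extension of $H_0$ given by Lemma~\ref{lem:extension}. Choose a rooted tree decomposition $(T,(X_t))$ of $H_0$, of width at most $k$ and with non-empty bags, such that $\bigcup_{u\geq t}X_u$ induces a connected subgraph for each $t$. The standard decomposition along the elimination tree of an optimal elimination ordering has this property: the descendants of a vertex $t$ induce a connected subgraph, and $X_t$ consists of $t$ and the neighbours of that subgraph.

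Let $\Gamma$ have a vertex $(v,t)$ whenever $v\in V(\Gamma_0)$ and $\pi(v)\in X_t$. Join $(u,t)$ to $(v,t)$ whenever $uv\in E(\Gamma_0)$, keeping the length of $uv$. Join $(v,t)$ to $(v,t')$ with length $0$ whenever $tt'\in E(T)$. Then $d_\Gamma((u,t),(v,t'))=d_{\Gamma_0}(u,v)$.

Let $H$ be the subgraph induced by the vertices $(h,t)$ with $h\in V(H_0)$. Put $B_t=X_t\times\{t\}$, and project $(v,t)$ to $(\pi(v),t)$. Finally, join any two vertices of a fibre by an edge whose length is their distance, replacing an existing edge if necessary. This changes no distance, and all our assumptions now hold with $\kappa=k+1$ and $\rho=2\rho_0$.

Map each $u\in V(G)$ to a copy $(\phi(u),t)$ in the realisation of $F_0$. By Lemma~\ref{lem:extension} and~\eqref{eq:final}, distances change by $O(\rho)$. Every vertex of the realisation is within distance $O(\rho)$ of $V(H)$. By~\eqref{eq:final}, every vertex of $H$ is within distance $A\rho+O(\rho)$ of the image of $G$. This proves Theorem~\ref{thm:main}.\qed

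\section{Proof of Theorem~\ref{thm:fan}}

Let $H$ be as in the theorem, so that the conclusion of Lemma~\ref{lem:attach} holds.

\begin{lemma}\label{lem:fan}
Let $X$ be a weighted graph with an $R$-bounded $H$-partition into non-empty parts $V_h$, such that $d_X(V_g,V_h)\leq R$ for all $gh\in E(H)$. There are edge lengths $w\leq2R$ on $H$ whose distance $d_w$ satisfies $|d_w(g,h)-d_X(u,v)|\leq24Rk^2$ for all $g,h\in V(H)$, $u\in V_g$ and $v\in V_h$.
\end{lemma}
\begin{proof}
Fix $s\in V(H)$ and $r\in V_s$. Put $f(h)=d_X(r,V_h)$, and put $w(gh)=|f(g)-f(h)|\leq2R$ for $gh\in E(H)$. Let $\Delta(g,h)$ be the largest distance between a vertex of $V_g$ and a vertex of $V_h$. This function satisfies the triangle inequality, and it is at most $3R$ on edges.

A shortest path from $V_h$ to $r$ projects to a walk from $h$ to $s$. Each node $a$ of this walk satisfies $f(a)\leq f(h)$ and $\Delta(h,a)\leq f(h)-f(a)+2R$. Restarting this construction whenever $f$ drops gives a second walk from $h$ to $s$, along which $f$ never increases. Each node $a$ of the second walk satisfies $d_w(h,a)\leq f(h)-f(a)$.

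Let $(D,\eta)$ be either $(\Delta,2R)$ or $(d_w,0)$, and let $Q$ be any path of $H$. For $q\in V(Q)$, let $a(q)$ be the last node on $Q$ of the corresponding walk from $q$. If $s\in V(Q)$, then $a(q)=s$. Otherwise $a(q)$ is a neighbour of the component of $H-V(Q)$ containing $s$. Hence
\begin{equation}\label{eq:anchor}
\text{the map $a$ takes at most $k$ values, and}\quad D(q,a(q))\leq f(q)-f(a(q))+\eta.
\end{equation}
Call a directed path \emph{$\nu$-descending} if $f(q')\leq f(q)+\nu$ whenever $q'$ comes after $q$ on it.

\begin{claim}\label{clm:descend}
Let $Q$ be a path from $x$ to $y$. If it is $0$-descending, then $\Delta(x,y)\leq f(x)-f(y)+7Rk-3R$. If it is $4R$-descending, then $d_w(x,y)\leq f(x)-f(y)+12Rk-4R$.
\end{claim}
\begin{proof}
Take $(D,\eta,\nu,\xi)=(\Delta,2R,0,3R)$ in the first case, and $(d_w,0,4R,4R)$ in the second. In both cases, $D(q,q')\leq f(q)-f(q')+\xi$ when $q'$ is the successor of $q$ on $Q$.

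Apply~\eqref{eq:anchor} to $Q$, and start at $q=x$. Let $q'$ be the last node of $Q$ that equals $a(q)$ or satisfies $a(q')=a(q)$. If $q'=a(q)$, then $D(q,q')\leq f(q)-f(q')+\eta$. Otherwise $q'$ comes after $a(q)$, and
\[D(q,q')\leq f(q)+f(q')-2f(a(q))+2\eta\leq f(q)-f(q')+2\nu+2\eta.\]
Unless $q'=y$, repeat from the successor of $q'$. Each round uses a new value of $a$, so there are at most $k$ rounds. Summing gives $D(x,y)\leq f(x)-f(y)+k(2\nu+2\eta)+(k-1)\xi$.
\end{proof}

Let $u\in V_g$ and $v\in V_h$. First let $Q$ be a shortest $(g,h)$-path for the lengths $w$, and apply~\eqref{eq:anchor} with $D=d_w$. The subpath from $q$ to $a(q)$ has length at most $f(q)-f(a(q))$, so it is $0$-descending. Keep the longest of these subpaths on each side of each value of $a$. They cover $V(Q)$, so by trimming them we can partition $V(Q)$ into at most $2k$ subpaths, each $0$-descending in one of its directions. Claim~\ref{clm:descend}, together with the bound $3R$ for the edges between these subpaths, gives
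\[d_X(u,v)\leq\Delta(g,h)\leq d_w(g,h)+14Rk^2.\]

Next let $P$ be a shortest $(u,v)$-path of $X$. Erasing loops from its projection gives a $(g,h)$-path $Q$, and vertices $p_q\in V_q$ for $q\in V(Q)$ that occur in order on $P$. Apply~\eqref{eq:anchor} with $D=\Delta$. For $a=a(q)$ we get
$d_X(p_q,p_a)\leq d_X(r,p_q)-d_X(r,p_a)+3R$.
So if $q,x,y,a$ occur in this order along $Q$, in either direction, then
\[d_X(r,p_y)-d_X(r,p_x)\leq d_X(r,p_a)+d_X(p_a,p_y)+d_X(p_x,p_q)-d_X(r,p_q)\leq3R.\]
Thus the subpath from $q$ to $a(q)$ is $4R$-descending. As before, we partition $V(Q)$ into at most $2k$ such subpaths. All $x,y\in V(Q)$ satisfy $|f(x)-f(y)|\leq d_X(p_x,p_y)+R$. Applying this to the ends of the subpaths and to the edges between them, Claim~\ref{clm:descend} gives $d_w(g,h)\leq d_X(u,v)+24Rk^2$.
\end{proof}

If $G$ has an honest $R$-bounded $H$-partition, apply Lemma~\ref{lem:fan} with $X=G$, and let $F$ be the realisation of $(H,w)$. The map sending each $V_h$ to $h$ is a $(1,24Rk^2)$-quasi-isometry. If $\phi$ is an $(M,A)$-quasi-isometry from $G$ to $H$, apply the lemma to the extension of Lemma~\ref{lem:extension}, with $R=2\rho$. As a map to $F$, $\phi$ changes distances by at most $48\rho k^2+2\rho$, and every vertex of $F$ is within distance $4\rho(A+1)$ of its image. This proves Theorem~\ref{thm:fan}.\qed

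\section{Proof of Theorem~\ref{thm:lower}}

Fix $k\geq289$. We may assume that $C$ is a positive integer. Put $C'=11C+8$ and $n=2C'+2$.

\subsection{Two families of shortest paths}

Let $J$ be the multigraph with vertices $p_i,m_i$ for $i\in\{1,2,3\}$, two edges $a_i,b_i$ between $p_i$ and $m_i$, and an edge $h_{ij}$ between $p_i$ and $m_j$ whenever $i\neq j$. It has $12$ edges. Put $\mu(p_i)=1$ and $\mu(m_i)=-1$. Put $\gamma(m_i,a_i)=\gamma(p_i,b_i)=1$, and $\gamma(c,e)=0$ for every other incident vertex $c$ and edge $e$.

The following table, in which $j\neq i$, defines a set $\Sigma$ of six injective maps $\sigma\colon V(J)\to E(J)$. Each sends every vertex to an incident edge, and comes with a function $\lambda_\sigma\colon V(J)\to[0,3]$.
\[
\begin{array}{c|cccc|cccc}
 &\multicolumn{4}{c|}{\sigma(c)}&\multicolumn{4}{c}{\lambda_\sigma(c)}\\
c&p_i&m_i&p_j&m_j&p_i&m_i&p_j&m_j\\\hline
\sigma=\sigma_i^+&a_i&b_i&h_{ji}&a_j&3&3&2&0\\
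\sigma=\sigma_i^-&a_i&b_i&b_j&h_{ij}&3&3&0&2
\end{array}
\]
If $e=\sigma(c)$ and $c'$ is the other end of $e$, the table shows that
\begin{equation}\label{eq:strict}
\gamma(c',e)+\lambda_\sigma(c')=\gamma(c,e)+\lambda_\sigma(c)+1.
\end{equation}
Over the six maps, each edge $a_i$ or $b_i$ is chosen twice by each of its ends, and each $h_{ij}$ is chosen once by each of its ends. Thus
\begin{equation}\label{eq:balance}
\sum_{(\sigma,c):\,\sigma(c)=e}\mu(c)=0\qquad\text{for every }e\in E(J).
\end{equation}

We define a graph $H_0$, which need not be connected. For each word $\omega$ over $\Sigma$ of length at most $n$, it has a \emph{layer} $L_\omega=\{\omega\}\times E(J)\times E(J)$ of $144$ vertices. Let $\omega$ have length $i-1<n$, and let $\sigma\in\Sigma$. Join $(\omega,e,e')$ to $(\omega\sigma,e',e'')$ whenever $e=\sigma(c)$ for an end $c$ of $e''$. This $c$ is unique, and we give the edge the \emph{cost}
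\[3^{-i-2}\gamma(c,e'')-3^{-i}\bigl(\gamma(c,e)+\lambda_\sigma(c)\bigr).\]

Choose $\sigma_1,\dots,\sigma_{n+2}\in\Sigma$ and $c_1,c_2\in V(J)$. Put $c_{i+2}=c_i$ and $e_i=\sigma_i(c_i)$. The vertices
\[x_i=(\sigma_1\cdots\sigma_i,\,e_{i+1},\,e_{i+2})\qquad(0\leq i\leq n)\]
form a path $P$ of $H_0$. We call it \emph{special}, and its \emph{sign} is $\mu(P)=\mu(c_1)\mu(c_2)$. The edge $x_{i-1}x_i$ determines $c_i$, so any two consecutive edges of $P$ determine its sign.

\begin{lemma}\label{lem:average}
Make the above choices uniformly and independently. For every function $w\colon E(H_0)\to\mathbb R$, we have $\mathbb E\bigl[\mu(P)\sum_{e\in E(P)}w(e)\bigr]=0$.
\end{lemma}
\begin{proof}
We have $\mu(P)=\mu(c_i)\mu(c_{i+1})$. The edge $x_{i-1}x_i$ depends on $(\sigma_{i+1},c_{i+1})$ only through $e_{i+1}$. Fixing all other choices and using~\eqref{eq:balance} gives $\mathbb E[\mu(P)w(x_{i-1}x_i)]=0$.
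\end{proof}

\begin{lemma}\label{lem:unique}
A special path has smaller cost than every other path of $H_0$ with $n$ edges and the same ends.
\end{lemma}
\begin{proof}
A path with $n$ edges and the same ends has vertices $(\sigma_1\cdots\sigma_i,e'_{i+1},e'_{i+2})$. Here $e'_i=\sigma_i(c'_i)$ for some $c'_i$, we have $c'_i=c_i$ for $i\in\{1,2,n+1,n+2\}$, and $c'_i$ is an end of $e'_{i+2}$ for $i\leq n$. Define
\[\Pi_i(c)=3^{-i}\gamma(c,\sigma_i(c))+\sum_{l\geq i}3^{-l}\lambda_{\sigma_l}(c),\]
where sums run over the indices $l\leq n+2$ with the parity of $i$. Add $\Pi_i(c'_i)-\Pi_{i+2}(c'_{i+2})$ to the cost of the $i$th edge. The added terms telescope to a number that does not depend on the path. The modified cost of the $i$th edge is
\[3^{-i-2}\bigl(\gamma(c'_i,e'_{i+2})-\gamma(c'_{i+2},e'_{i+2})\bigr)+\sum_{l\geq i+2}3^{-l}\bigl(\lambda_{\sigma_l}(c'_i)-\lambda_{\sigma_l}(c'_{i+2})\bigr).\]
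This is $0$ if $c'_i=c'_{i+2}$. Otherwise, by~\eqref{eq:strict}, it is at least $3^{-i-2}\bigl(1-3\sum_{l\geq1}9^{-l}\bigr)>0$, the last sum being over all positive integers. Only the special path has $c'_i=c'_{i+2}$ for all $i$.
\end{proof}

Add a large integer to all costs and clear denominators. Every path between the ends of a special path has at least $n$ edges. So we obtain positive integer lengths on $H_0$ for which each special path is the unique shortest path between its ends.

\subsection{Construction of $G$}

For each word $\omega$, enlarge $L_\omega$ to a set $S_\omega$ of size $k$ using new vertices, and add two more vertices $y^-_\omega,y^+_\omega$. Declare two vertices \emph{tied} if they lie together in a set $S_\omega\cup\{y^-_\omega\}$, $S_\omega\cup\{y^+_\omega\}$ or $\{y^+_\omega,y^-_{\omega\sigma}\}$. Join every two tied vertices by $k+2$ parallel edges, each longer than every special path. Call the resulting connected weighted multigraph $H_1$.

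Take the bags $S_\omega\cup\{y^-_\omega\}$ and $S_\omega\cup\{y^+_\omega\}$ to be adjacent. Join the latter to $S_{\omega\sigma}\cup\{y^-_{\omega\sigma}\}$ through the bag $L_\omega\cup L_{\omega\sigma}\cup\{y^+_\omega,y^-_{\omega\sigma}\}$, which has $290$ vertices. This is a tree decomposition of $H_1$ of width $k$.

Multiply all lengths by a sufficiently large integer $N$, and let $H$ be the realisation. Then $tw(H)\leq k$. We obtain $G$ from $H$ by adding \emph{chords}: whenever two edges of $H_0$ are consecutive at a vertex $x$ on a special path of positive sign, join the two neighbours of $x$ on the corresponding subdivided edges. The identity is a $(2,0)$-quasi-isometry from $G$ to $H$.

The number $\chi$ of chords does not depend on $N$, and $d_H-\chi\leq d_G\leq d_H$. Let $P=x_0\dots x_n$ be special, with length $\ell(P)$ in $H$. Every other $(x_0,x_n)$-walk of $H_1$ has length at least $\ell(P)+N$ in $H$. Hence
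\begin{equation}\label{eq:robust}
d_G(x_0,z)+d_G(z,x_n)\geq d_G(x_0,x_n)+N-2\chi\qquad\text{for }z\in V(H_1)\setminus V(P).
\end{equation}
For the same reason, a shortest $(x_0,x_n)$-path of $G$ runs through the subdivided edges of $P$ in order. It saves one unit at $x_i$ if the two edges of $P$ at $x_i$ have a chord between them, and nothing otherwise. Since two consecutive edges determine the sign,
\begin{equation}\label{eq:sign}
d_G(x_0,x_n)=\begin{cases}\ell(P)-(n-1)&\text{if }\mu(P)=1,\\ \ell(P)&\text{if }\mu(P)=-1.\end{cases}
\end{equation}

\subsection{Completion of the proof}

Suppose that $\phi$ is a $(1,C)$-quasi-isometry from $G$ to a graph $F$ with $tw(F)\leq k$. For $X\subseteq V(G)$, let $X^\phi$ be the set of vertices of $F$ within distance $C+1$ of $\phi(X)$. If $X$ is connected, so is $X^\phi$. If $d_G(X,X')>3C+2$, then $X^\phi$ and $X'^\phi$ are disjoint.

Put $r=3C+3$. The \emph{region} of $x\in V(H_1)$ is $X^\phi$, where $X$ is the ball of radius $r$ around $x$ in $G$. The \emph{link} of an edge of $H_1$ is $X^\phi$, where $X$ is the subdivided edge without its first and last $r$ vertices. For large $N$, the regions are pairwise disjoint, the links are pairwise disjoint, and each link meets exactly the regions of its two ends. The region of $x$ lies within distance $5C+4$ of $\phi(x)$. So for $x',y'$ in the regions of $x,y$,
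\begin{equation}\label{eq:regions}
|d_F(x',y')-d_G(x,y)|\leq C'.
\end{equation}

\begin{lemma}\label{lem:rigid}
For every $\omega$, we can choose a vertex $x'$ in the region of each $x\in S_\omega$ so that $S'_\omega=\{x':x\in S_\omega\}$ separates the regions of $y^-_\omega$ and $y^+_\omega$ in $F$.
\end{lemma}
\begin{proof}
Take a tree decomposition of $F$ of width at most $k$. Let $T_x$ be the subtree of nodes whose bags meet the region of $x$. If $T_x$ and $T_y$ are disjoint, consider the first edge of the path from $T_x$ to $T_y$. The intersection of its two bags avoids the regions of $x$ and $y$ and separates them. It has at most $k$ vertices, since the first bag also meets the region of $x$.

The regions of tied vertices are joined by $k+2$ disjoint links, so their subtrees intersect. The subtrees of $y^-_\omega$ and $y^+_\omega$ must therefore be disjoint, as otherwise one bag would meet $k+2$ disjoint regions. Let $S'_\omega$ be the separator obtained above for these two vertices. For $x\in S_\omega$, the subtree $T_x$ meets both of their subtrees, so it contains the tree edge that defines $S'_\omega$. The region of $x$ is connected, so it meets $S'_\omega$. As $|S'_\omega|\leq k=|S_\omega|$, the lemma follows.
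\end{proof}

Let $P=x_0\dots x_n$ be special, with $x_i\in L_{\omega_i}$, and let $0<i<n$. In $H_1-S_{\omega_i}$, every vertex of $S_{\omega_{i-1}}$ has a path to $y^-_{\omega_i}$, and $x_n$ has a path to $y^+_{\omega_i}$. The regions and links along these paths avoid $S'_{\omega_i}$. So $S'_{\omega_i}$ separates $S'_{\omega_{i-1}}$ from $x'_n$ in $F$.

Consequently, a shortest $(x'_0,x'_n)$-path of $F$ visits, in order, vertices $z'_1,\dots,z'_{n-1}$ with $z_i\in S_{\omega_i}$. By~\eqref{eq:regions}, we have $d_G(x_0,z_i)+d_G(z_i,x_n)\leq d_G(x_0,x_n)+3C'$. For $N>2\chi+3C'$, inequality~\eqref{eq:robust} forces $z_i=x_i$. Hence
\[d_F(x'_0,x'_n)=\sum_{i=1}^nd_F(x'_{i-1},x'_i).\]

The vertices $x'$ do not depend on $P$, so we may apply Lemma~\ref{lem:average} to $w(xy)=d_F(x',y')$. This gives $\mathbb E[\mu(P)\,d_F(x'_0,x'_n)]=0$. The same lemma gives $\mathbb E[\mu(P)\,\ell(P)]=0$, so by~\eqref{eq:sign} we have $\mathbb E[\mu(P)\,d_G(x_0,x_n)]=-(n-1)/2$. Now~\eqref{eq:regions} yields $(n-1)/2\leq C'$, contrary to the choice of $n$. This proves Theorem~\ref{thm:lower}.\qed

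\section{Conclusion}

Quasi-isometries to graphs of bounded treewidth can always be made additive. The price is a larger treewidth, and in general this price has to be paid. The gap between our bounds is wide: for $k\geq289$, the best function in Theorem~\ref{thm:main} lies between $k+1$ and $2^{O(k^2\log k)}$.

\begin{question}
Does Theorem~\ref{thm:main} hold with a linear function $g$?
\end{question}

We have not optimised the constant $289$, and we do not settle whether one can take $g(2)=2$. So for graphs with no fat $K_4$-minor, which are discussed in~\cite{CV}, Corollary~\ref{cor} provides a host of bounded treewidth but not a $K_4$-minor-free one. Our results also leave the planar case of Conjecture~\ref{conj:class} open.

\end{document}
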